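\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A Short Proof of the Square-Root Rule\\ for Biased Expertise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ilinov, Matveenko, Senkov, and Starkov show that a principal who delegates a choice to a rationally inattentive agent does best with an agent whose prior is proportional to the square root of hers. We prove their theorem without solving either player's problem. Each player maximizes a concave function of the same probability vector. Under the square-root prior, the principal's partial derivatives are the squares of the agent's, up to a common factor, so the two functions have the same maximizer. The argument is self-contained, needs no separate treatment of unused actions, and identifies all optimal agents.

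\medskip
\noindent\textbf{JEL-codes}: D82, D83.
\end{abstract}

\section{Introduction}

How much must one know about the behavior of experts in order to pick the best one? Ilinov, Matveenko, Senkov, and Starkov (2022), henceforth IMSS, consider a principal (she) who wants the correct one of $N$ actions to be taken. She hires an agent (he), who has the same goal but pays an entropy cost for information. Their main theorem says that a principal with prior $p$ should hire the agent with prior proportional to $\sqrt{p}$. They prove it by comparing explicit solutions to the two players' problems. We show that neither solution is needed.

The reason is as follows. An agent's behavior is summarized by the probabilities $b=(b_1,\dots,b_N)$ with which he expects to take each action. For a constant $\delta>0$ determined by the cost of information, the marginal value of $b_j$ is proportional to
\[
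\frac{\mu_j}{1+\delta b_j}\quad\text{for an agent with prior }\mu,
\qquad
\frac{p_j}{(1+\delta b_j)^2}\quad\text{for the principal.}
\]
A vector $b$ is best for a player exactly when it puts weight only on the actions with the highest marginal value. If $\mu\propto\sqrt p$, the second expression is a multiple of the square of the first. The players then rank the actions identically at every $b$, so the agent's optimum is also the principal's (Theorem~\ref{thm:main}). The same comparison describes all optimal priors (Corollary~\ref{cor:all}). The two-state result of IMSS for more general costs also follows from the theorem (Proposition~\ref{prop:binary}).

The closest work is the proof in IMSS, the only earlier proof of the theorem that we know. It takes the logit form of the agent's rule from Mat\v{e}jka and McKay (2015), and the closed form of his choice probabilities from Caplin, Dean, and Leahy (2019). It then solves a relaxed problem for the principal with Kuhn--Tucker multipliers, sorts the states, and locates the last action in use by a monotonicity argument. Finally, it matches the two closed forms.\footnote{IMSS also use Farkas' lemma to show that every $b$ is induced by some prior. Their final matching step does not depend on this, and neither does our proof.} We retain their idea of writing the principal's payoff as a function of $b$. We replace both closed forms, and the determination of the actions in use, by one identity between derivatives. The logit form is proved here in a few lines rather than quoted.

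The ingredients have precedents. Lemma~\ref{lem:agent} is a special case of results of Mat\v{e}jka and McKay (2015), and we prove it by the variational argument behind the algorithm of Blahut (1972). Engh (2026) treats general action sets using optimal transport. The corresponding rate-distortion problem was solved by Erokhin (1958).

In the theory of resource allocation, it is known that different separable convex objectives can share a minimizer (Fujishige, 1980; Nagano and Aihara, 2012). Schoot Uiterkamp, Gerards, and Hurink (2020, Theorem~1) prove a general result of this kind by observing that an increasing transformation of marginal values preserves the optimality conditions. Our squaring step is an instance of that principle. What we add is the observation that the two players' objectives are related in this way, and the resulting proof.

Section~\ref{sec:model} sets out the model. Sections~\ref{sec:binary} and~\ref{sec:many} treat two states and $N$ states, respectively, and Sections~\ref{sec:disc} and~\ref{sec:conc} offer closing remarks. The Appendix holds the proofs, of which \ref{app:lemma} and \ref{app:thm} establish the main theorem.

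\section{Model}\label{sec:model}

\subsection{The Setup}

States and actions are both labeled $1,\dots,N$, with $N\ge2$, and $\Delta$ is the set of probability vectors on these labels. Both players receive $1$ if the action equals the state and $0$ otherwise. The principal has a prior $p\in\Delta$ and may hire an agent with any prior $\mu\in\Delta$. The agent chooses a signal, observes it, and acts. He alone pays for the signal. Its cost is $\lambda>0$ times the mutual information between signal and state, computed under $\mu$.

A strategy induces a \emph{decision rule} $\pi$, where $\pi(i|j)$ is the probability of action $i$ in state $j$. Its \emph{marginal} $\beta\in\Delta$ is given by $\beta_i=\sum_j\mu_j\pi(i|j)$. The action carries no more information about the state than the signal does (the data-processing inequality; Cover and Thomas, 2006, Chapter~2). Hence the cheapest way to generate $\pi$ is a signal that just names the action. After dividing his payoff by $\lambda$, the agent therefore maximizes
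\begin{equation}\label{eq:V}
V_\mu(\pi)=\sum_{i,j}\mu_j\,\pi(i|j)\left[\frac{\mathbb I\{i=j\}}{\lambda}-\ln\frac{\pi(i|j)}{\beta_i}\right],
\end{equation}
where terms with $\mu_j\pi(i|j)=0$ are omitted.

We require that the agent never take an action to which he assigns probability zero:
\begin{equation}\label{eq:null}
\beta_i=0\quad\Longrightarrow\quad\pi(i|j)=0\ \text{ for all }j.
\end{equation}
This holds automatically when $\mu$ has full support, and is implicit in IMSS otherwise (see Section~\ref{sec:disc}).

\begin{definition}[Equilibrium]
Each agent $\mu$ uses a rule $\pi_\mu$ that maximizes $V_\mu$ and satisfies \eqref{eq:null}. The principal chooses $\mu$ to maximize $\sum_jp_j\,\pi_\mu(j|j)$. A prior that attains this maximum is called \emph{optimal}.
\end{definition}

\subsection{Preliminary Analysis}

Let $\delta=e^{1/\lambda}-1$. For $b\in\Delta$, define
\[
G_\mu(b)=\sum_j\mu_j\ln(1+\delta b_j),
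\qquad
H(b)=\sum_jp_j\,\frac{(1+\delta)b_j}{1+\delta b_j}.
\]
We use the first-order condition on a simplex. A differentiable concave function $F$ is maximized over $\Delta$ at $b$ if and only if
\begin{equation}\label{eq:foc}
\partial_jF(b)=\max_k\partial_kF(b)\quad\text{whenever }b_j>0.
\end{equation}
Indeed, if \eqref{eq:foc} fails, then moving a little weight to a coordinate with a larger derivative raises $F$. If it holds, then $F(b')-F(b)\le\nabla F(b)\cdot(b'-b)\le0$ for all $b'\in\Delta$.

By \eqref{eq:foc}, a maximizer of $G_\mu$ vanishes wherever $\mu$ does. Since $G_\mu$ is strictly concave in the remaining coordinates, its maximizer is unique, and we call it $b^\mu$. For the same reason, $H$ has a unique maximizer.

\begin{lemma}\label{lem:agent}
Agent $\mu$ has an optimal rule satisfying \eqref{eq:null}. Every such rule has marginal $b^\mu$ and gives the principal the payoff $H(b^\mu)$.
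\end{lemma}

Thus the agent picks $b$ according to $G_\mu$, and the principal evaluates his pick according to $H$.

\section{Binary Case}\label{sec:binary}

With two states, the square root can be read off the players' marginal rates of substitution between $b_1$ and $b_2$. For priors with full support, these are
\[
\frac{\partial_1G_\mu}{\partial_2G_\mu}=\frac{\mu_1}{\mu_2}\cdot\frac{1+\delta b_2}{1+\delta b_1},
\qquad
\frac{\partial_1H}{\partial_2H}=\frac{p_1}{p_2}\cdot\left(\frac{1+\delta b_2}{1+\delta b_1}\right)^{2}.
\]
A player wants more weight on action $1$ when the relevant rate exceeds one. If $(\mu_1/\mu_2)^2=p_1/p_2$, the two rates are always on the same side of one, so the players never disagree about the direction in which $b$ should move.

For two states, IMSS allow more general costs. Identify a belief with the probability of state $1$. Let a signal with random posterior $\eta$ cost $\lambda\,[\mathbb E\,\hat c(\eta)-\hat c(\mu)]$, where $\hat c$ is strictly convex and differentiable on $(0,1)$, $\hat c(\eta)=\hat c(1-\eta)$, and $\hat c'(\eta)\to\infty$ as $\eta\to1$. At the endpoints, $\hat c$ takes its limiting value, which may be infinite. An agent who is certain of the state takes the matching action. This class contains the entropy cost as well as the costs assumed by IMSS.

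\begin{proposition}[IMSS, Proposition 1]\label{prop:binary}
With two states and any such cost, the prior $\mu^*=\sqrt p\,/(\sqrt p+\sqrt{1-p})$ is optimal. It lies in $(\frac12,p)$ whenever $p\in(\frac12,1)$.
\end{proposition}

The proof shows that each of these costs generates the same behavior as some entropy cost. The proposition is then the case $N=2$ of the theorem below.

\section{Many States and Actions}\label{sec:many}

We return to the entropy cost and to arbitrary $N$.

\begin{theorem}[IMSS, Theorem 1]\label{thm:main}
For every $p\in\Delta$ and $\lambda>0$, the prior
\[
\mu^*_j=\frac{\sqrt{p_j}}{\sum_k\sqrt{p_k}},\qquad j=1,\dots,N,
\]
is optimal. Moreover, a prior $\mu$ is optimal if and only if $b^\mu=b^{\mu^*}$.
\end{theorem}

IMSS state their theorem as the ratio formula $\mu_i/\mu_j=\sqrt{p_i}/\sqrt{p_j}$ for the principal's equilibrium choice. Their proof establishes that this choice is optimal, and they note in the binary case that other choices can be equally good. The second sentence of Theorem~\ref{thm:main} lets us say exactly when the formula is also necessary. Write
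\[
b^*=b^{\mu^*},\qquad C^*=\{j:b^*_j>0\},\qquad \tau=\max_j\frac{\sqrt{p_j}}{1+\delta b^*_j}.
\]

\begin{corollary}\label{cor:all}
A prior $\mu$ is optimal if and only if, for some $\kappa>0$,
\[
\mu_j=\kappa\sqrt{p_j}\ \text{ for }j\in C^*,\qquad \mu_j\le\kappa\tau\ \text{ for }j\notin C^*.
\]
In particular, $\mu^*$ is the only optimal prior if and only if $C^*$ contains every action.
\end{corollary}

So the ratio formula holds in every equilibrium for all pairs of actions that are used. It cannot be required of unused actions. For example, let $\delta=1$ and $p\propto(9,9,1)$. Then \eqref{eq:foc} gives $b^*=(\frac12,\frac12,0)$, and the optimal priors are those proportional to $(3,3,z)$ with $0\le z\le2$.

\section{Discussion}\label{sec:disc}

Some restriction like \eqref{eq:null} is necessary for the theorem. An agent who is certain of the state regards a fully revealing signal as free, and is indifferent about what he does in the states he rules out. Without a restriction, he could be assigned the correct action in every state. IMSS exclude this by applying the logit formula in all states, which implies \eqref{eq:null}. Alternatively, one may admit only agents with full-support priors, provided that $p$ has full support.

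The proof also allows the stakes to differ across states and players. Suppose that a correct action in state $j$ pays $v_j>0$ to the agent and $w_j>0$ to the principal. The proof of Lemma~\ref{lem:agent} is unchanged, except that $\delta_j=e^{v_j/\lambda}-1$ replaces $\delta$ in state $j$ and $p_jw_j$ replaces $p_j$. The marginal values become $\mu_j\delta_j/(1+\delta_jb_j)$ and $p_jw_j(1+\delta_j)/(1+\delta_jb_j)^2$. The second is a common multiple of the square of the first when
\[
\mu_j\ \propto\ \frac{\sqrt{p_jw_j(1+\delta_j)}}{\delta_j}=\frac{\sqrt{p_jw_j}}{2\sinh(v_j/2\lambda)}.
\]
By \eqref{eq:foc}, this prior is optimal.

\section{Conclusion}\label{sec:conc}

The square-root prior makes the agent rank marginal changes in his behavior exactly as the principal does. Its optimality can therefore be proved without finding out which actions he takes or how often he takes them.

\appendix
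\section{Appendix: Proofs}

We write $D(q\|r)=\sum_iq_i\ln(q_i/r_i)$ for relative entropy. By Gibbs' inequality, $D(q\|r)\ge0$ for $q,r\in\Delta$, with equality if and only if $q=r$.

\subsection{Proof of Lemma \ref{lem:agent}}\label{app:lemma}

For $b\in\Delta$, define the decision rule
\[
L^b(i|j)=\frac{b_i\,e^{\mathbb I\{i=j\}/\lambda}}{1+\delta b_j}.
\]
Let $\pi$ be a rule with marginal $\beta$, and suppose that $b_i>0$ whenever $\beta_i>0$. The bracket in \eqref{eq:V} equals $\ln(1+\delta b_j)-\ln\frac{\pi(i|j)}{L^b(i|j)}+\ln\frac{\beta_i}{b_i}$. Averaging gives
\begin{equation}\label{eq:identity}
V_\mu(\pi)=G_\mu(b)-\sum_{j:\,\mu_j>0}\mu_j\,D\big(\pi(\cdot|j)\,\big\|\,L^b(\cdot|j)\big)+D(\beta\|b).
\end{equation}

Taking $b=\beta$ in \eqref{eq:identity} shows that every rule satisfies
\[
V_\mu(\pi)\le G_\mu(\beta)\le G_\mu(b^\mu).
\]
Taking $b=b^\mu$ and $\pi=L^{b^\mu}$ shows that $V_\mu(L^{b^\mu})\ge G_\mu(b^\mu)$. So $L^{b^\mu}$ is optimal, and both inequalities in the display are tight for every optimal rule $\pi$. This means that $\beta=b^\mu$, and that $\pi(\cdot|j)=L^{b^\mu}(\cdot|j)$ whenever $\mu_j>0$. In particular, $L^{b^\mu}$ has marginal $b^\mu$ and hence satisfies \eqref{eq:null}.

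For any optimal rule satisfying \eqref{eq:null}, we now have
\[
\pi(j|j)=\frac{(1+\delta)b^\mu_j}{1+\delta b^\mu_j}
\]
when $\mu_j>0$. When $\mu_j=0$, we have $b^\mu_j=0$, so both sides vanish by \eqref{eq:null}. Multiplying by $p_j$ and summing gives $H(b^\mu)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:thm}

Let $S=\sum_k\sqrt{p_k}$. For all $b\in\Delta$ and all $j$,
\[
\partial_jG_{\mu^*}(b)=\frac{\delta}{S}\cdot\frac{\sqrt{p_j}}{1+\delta b_j},
\qquad
\partial_jH(b)=(1+\delta)\left(\frac{\sqrt{p_j}}{1+\delta b_j}\right)^{2}.
\]
Squaring preserves the order of nonnegative numbers, so condition \eqref{eq:foc} is the same for $G_{\mu^*}$ and for $H$. Hence $b^{\mu^*}$ is the unique maximizer of $H$. For every $\mu$, we conclude that $H(b^\mu)\le H(b^{\mu^*})$, with equality if and only if $b^\mu=b^{\mu^*}$. By Lemma~\ref{lem:agent}, these are the principal's payoffs from hiring $\mu$ and $\mu^*$. \qed

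\subsection{Proof of Corollary \ref{cor:all}}

By Theorem~\ref{thm:main}, $\mu$ is optimal if and only if $b^*$ satisfies \eqref{eq:foc} for $G_\mu$. This says that, for some $t>0$, we have $\mu_j=t(1+\delta b^*_j)$ on $C^*$ and $\mu_j\le t$ off $C^*$. Condition \eqref{eq:foc} for $G_{\mu^*}$ gives $1+\delta b^*_j=\sqrt{p_j}/\tau$ on $C^*$. Setting $\kappa=t/\tau$ yields the characterization.

If $C^*$ contains every action, normalization determines $\kappa$. If $j\notin C^*$, the ratio $\mu_j/\kappa$ can take any value in $[0,\tau]$, and different values give different optimal priors. \qed

\subsection{Proof of Proposition \ref{prop:binary}}

We first describe the agent's behavior by the usual concavification argument (Caplin, Dean, and Leahy, 2022; IMSS, Lemma~1). Let $0<\mu<1$ and $f(\eta)=\eta-\lambda\hat c(\eta)$. Up to a constant, the agent earns $f(\eta)$ from action $1$ at posterior $\eta$, and $f(1-\eta)$ from action $2$. He may choose any distribution of posteriors with mean $\mu$. The function $f$ is strictly concave, with $f'(\frac12)=1$ and $f'(\eta)\to-\infty$ as $\eta\to1$. So it has a unique maximizer $m\in(\frac12,1)$.

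Suppose that $1-m\le\mu\le m$. The agent attains the upper bound $f(m)$ by taking action $1$ only at posterior $m$ and action $2$ only at posterior $1-m$, and in no other way. The mean condition and Bayes' rule then determine his decision rule from $m$ and $\mu$.

Suppose that $\mu>m$, and let $\ell$ be the tangent to $f$ at $\mu$, which is strictly decreasing. Action $1$ earns $f(\eta)\le\ell(\eta)$. Action $2$ earns strictly less than $\ell(\eta)$, because
\begin{align*}
f(1-\eta)&=f(\eta)+1-2\eta<\ell(\eta)&&\text{if }\eta\ge m,\\
f(1-\eta)&\le f(m)\le\ell(m)<\ell(\eta)&&\text{if }\eta<m.
\end{align*}
The bound $\mathbb E\,\ell(\eta)=f(\mu)$ is attained without learning, so the agent always takes action $1$. Symmetrically, he always takes action $2$ if $\mu<1-m$.

Every agent's decision rule thus depends on the cost only through $m$. The entropy cost with parameter $\lambda'$ has $m/(1-m)=e^{1/\lambda'}$, so a suitable $\lambda'>0$ reproduces any $m\in(\frac12,1)$. Theorem~\ref{thm:main} with this $\lambda'$ shows that $\mu^*$ is optimal. Finally, if $p\in(\frac12,1)$, the odds $\mu^*/(1-\mu^*)=\sqrt{p/(1-p)}$ lie strictly between $1$ and $p/(1-p)$. \qed

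\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item Blahut, R. E. (1972). Computation of channel capacity and rate-distortion functions. \emph{IEEE Transactions on Information Theory}, 18(4):460--473.
\item Caplin, A., Dean, M., and Leahy, J. (2019). Rational inattention, optimal consideration sets, and stochastic choice. \emph{Review of Economic Studies}, 86(3):1061--1094.
\item Caplin, A., Dean, M., and Leahy, J. (2022). Rationally inattentive behavior: Characterizing and generalizing Shannon entropy. \emph{Journal of Political Economy}, 130(6):1676--1715.
\item Cover, T. M. and Thomas, J. A. (2006). \emph{Elements of Information Theory}. Wiley, 2nd edition.
\item Engh, C. W. (2026). A comment on rational inattention with arbitrary choice sets. arXiv:2603.15548.
\item Erokhin, V. (1958). $\varepsilon$-entropy of a discrete random variable. \emph{Theory of Probability and Its Applications}, 3(1):97--100.
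\item Fujishige, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research}, 5(2):186--196.
\item Ilinov, P., Matveenko, A., Senkov, M., and Starkov, E. (2022). Optimally biased expertise. arXiv:2209.13689. Result numbers refer to the revised version.
\item Mat\v{e}jka, F. and McKay, A. (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. \emph{American Economic Review}, 105(1):272--298.
\item Nagano, K. and Aihara, K. (2012). Equivalence of convex minimization problems over base polytopes. \emph{Japan Journal of Industrial and Applied Mathematics}, 29:519--534.
\item Schoot Uiterkamp, M. H. H., Gerards, M. E. T., and Hurink, J. L. (2020). On a reduction for a class of resource allocation problems. arXiv:2008.11829.
\end{list}

\end{document}
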